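\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\GG}{\mathfrak{G}_{\beta,a}}

\title{An exact coupling at the random matrix hard edge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ram\'{\i}rez and Rider that, for all
$\beta>0$ and $a>-1$, the smallest eigenvalues of the $(\beta,a)$-Laguerre
ensemble converge to those of a random diffusion generator. The products that
appear in the inverse of the bidiagonal matrix model have exactly the law of the
exponential of the limiting Brownian potential, read at independent random times.
All the matrices can therefore be built from one Brownian path, and the theorem
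follows by dominated convergence. No invariance principle, tightness estimate or
stochastic calculus is needed.
\end{abstract}

\section{Introduction}

Let $X$ be an $n\times(n+a)$ matrix of independent real, complex or quaternion
Gaussians. When $a$ is fixed and $n$ is large, the smallest eigenvalues of the
Wishart matrix $XX^{\dagger}$ are of order $1/n$, and their fluctuations are shaped
by the fact that they cannot be negative. This is the hard edge of random matrix
theory. In a suitable normalization the eigenvalues
$0<\lambda_0<\cdots<\lambda_{n-1}$ have density proportional to
\begin{equation}\label{density}
  \prod_{j<k}|\lambda_j-\lambda_k|^{\beta}\,
  \prod_{k=0}^{n-1}\lambda_k^{\frac{\beta}{2}(a+1)-1}e^{-\frac{\beta}{2}\lambda_k},
\end{equation}
with $\beta=1$, $2$ or $4$. The same formula defines the $(\beta,a)$-Laguerre
ensemble for any $\beta>0$ and $a>-1$. These two parameters are fixed throughout.

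At the classical values of $\beta$ the hard edge can be reached through Laguerre
polynomials; see for instance \cite{For} and \cite{TW}. For general $\beta$ one starts
from the matrix model of Dumitriu and Edelman \cite{DE}. After reversing the order of
the coordinates and changing signs, their result reads as follows. If
\begin{equation}\label{model}
  M_n=\begin{bmatrix}
   \sqrt{g_1}&&&\\
   -\sqrt{h_1}&\sqrt{g_2}&&\\
   &\ddots&\ddots&\\
   &&-\sqrt{h_{n-1}}&\sqrt{g_n}
  \end{bmatrix},
  \qquad
  \beta g_k\sim\chi^2_{(k+a)\beta},\quad \beta h_k\sim\chi^2_{k\beta},
\end{equation}
with all the variables independent, then the eigenvalues of $M_nM_n^T$ have the law
(\ref{density}).

Edelman and Sutton \cite{ES} conjectured that this matrix has a random differential
operator as its hard edge limit, and Ram\'{\i}rez and Rider \cite{RR} proved it in the
following form. Take a standard Brownian motion $b$ and set
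\[
  V(x)=ax+\tfrac{2}{\sqrt\beta}\,b(x),\qquad
  s(dx)=e^{V(x)}dx,\qquad m(dx)=e^{-x-V(x)}dx .
\]
Write $s'$ and $m'$ for the two densities. The limiting operator is
\[
  \GG=-\frac{1}{m'(x)}\frac{d}{dx}\,\frac{1}{s'(x)}\frac{d}{dx}
\]
on the positive half-line, with a Dirichlet condition at the origin. As in \cite{RR},
it is defined through its inverse on $L^2(\RR_+,m)$,
\begin{equation}\label{green}
  (\GG^{-1}\psi)(x)=\int_0^\infty\Bigl(\int_0^{x\wedge y}s(dz)\Bigr)\psi(y)\,m(dy).
\end{equation}

\begin{theorem}[Ram\'{\i}rez--Rider]\label{main}
Let $\beta>0$ and $a>-1$. Almost surely the spectrum of $\GG$ is discrete and consists
of simple eigenvalues $0<\Lambda_0<\Lambda_1<\cdots\uparrow\infty$. For each fixed $k$,
the ordered $(\beta,a)$-Laguerre eigenvalues satisfy
\[
  (n\lambda_0,\dots,n\lambda_k)\Rightarrow(\Lambda_0,\dots,\Lambda_k)
  \qquad\text{as } n\to\infty .
\]
\end{theorem}

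\noindent{\em Remark.} Formula (\ref{green}) also fixes the behavior at infinity. The
function $u=\GG^{-1}\psi$ has $u(0)=0$ and $u'(x)/s'(x)\to0$ as $x\to\infty$.

\medskip

The purpose of this note is a simpler proof of Theorem \ref{main}. The entries of
$M_n^{-1}$ are governed by the random walk with steps $\log(g_k/h_k)$, and the main
labor in \cite{RR} is to compare that walk with $V$, uniformly in $n$. Our observation
is that the walk {\em is} $V$, sampled at random times independent of $V$. Indeed
\begin{equation}\label{idea}
  \log(g_k/h_k)\ \overset{\text{law}}{=}\ V(\theta_k)
\end{equation}
for an explicit positive variable $\theta_k$ of size about $1/k$. The same drift $a$
serves for every $k$, because the indices of the two $\chi^2$ variables always differ by
$a\beta$. This leads to an almost sure version of the theorem, in terms of the integral
operator $K$ on $L^2(\RR_+,dx)$ with kernel
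\begin{equation}\label{K}
  K(x,y)=\sqrt{s'(x)\,m'(y)}\;\one_{x<y}.
\end{equation}

\begin{theorem}\label{coupling}
Let $\beta>0$ and $a>-1$. The Brownian motion $b$ and matrices $M_1,M_2,\dots$, each with
the law (\ref{model}), can be defined on one probability space so that the following
holds almost surely. Viewed as operators on step functions as in (\ref{Kn}) below, the
matrices $(\sqrt n\,M_n)^{-1}$ converge to $K$ in Hilbert--Schmidt norm, and
$n\lambda_k\to\Lambda_k$ for every $k$.
\end{theorem}

Both theorems are proved in Section 2, apart from the description of the spectrum of
$\GG$, which is in Section 3. Besides the model (\ref{model}), only textbook facts are
used. We end the introduction with a comparison to earlier arguments.

\subsection*{Earlier proofs and couplings}

The plan of inverting the bidiagonal matrix and proving Hilbert--Schmidt convergence by
domination comes from \cite{RR}, and we keep it. There the pointwise limit of the kernels
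comes from a functional central limit theorem. The domination comes from an iterated
logarithm bound, uniform in $n$, proved with exponential martingales and Stirling
expansions. Skorohod's representation then joins the two along subsequences. Holcomb and
Moreno Flores \cite{HM} carry this scheme to the Jacobi ensemble, and Rider and Waters
\cite{RW} to polynomial potentials. Here all three steps disappear. The pointwise limit is
the continuity of $V$, and the domination is $V(x)/x\to a$.

The idea of finding a finite ensemble inside the path that drives its limit is due to
Valk\'o and Vir\'ag \cite{VV}, who embed the hyperbolic random walk of the circular
ensemble in hyperbolic Brownian motion. Li, Valk\'o and Xu \cite{LVX} adapt their
technique to the hard edge with $a=a_n$ growing slowly, and expect it to apply to fixed
$a$ as well. Kwak \cite{Kwak} gives a hard edge coupling whose squared Hilbert--Schmidt
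error is almost surely of order $1/n$ when $a>0$. It reads the Brownian path at
deterministic times and estimates the accumulated error in the logarithms of the
products. These works obtain rates, which we do not pursue. In exchange, our products
carry no coupling error, and one argument covers all $a>-1$.

The identity (\ref{idea}) is known in statistics. It is the representation of the
$z$-distributions as normal variance-mean mixtures, due to Barndorff-Nielsen, Kent and
S{\o}rensen \cite{BKS}, and we include its short proof. To our knowledge it has not been
applied to the hard edge before.

\section{Convergence of the spectrum}

We build every $M_n$ from one collection of random objects which does not depend on $n$.
Once three laws of large numbers hold for that collection, the rest is deterministic.

\subsection*{Outline}

Put $p_k=\beta(k+a)/2$ and $q_k=\beta k/2$. Take the following, all independent: the
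Brownian motion $b$; mean-one exponential variables $e_{k,r}$ for $k\ge1$, $r\ge0$; and
variables $S_k>0$ with $\beta S_k\sim\chi^2_{(2k+a)\beta}$ for $k\ge1$. Define
\begin{equation}\label{theta}
  \theta_k=\frac{\beta}{2}\sum_{r=0}^{\infty}\frac{e_{k,r}}{(p_k+r)(q_k+r)},
\end{equation}
which has finite mean. Given $n$, introduce the times
\[
  t_k=\theta_k+\cdots+\theta_n\quad(1\le k\le n),\qquad t_{n+1}=0,
\]
and split each $S_k$, $k\le n$, into the two parts
\begin{equation}\label{gh}
  g_k=\frac{S_k\,e^{V(t_k)}}{e^{V(t_k)}+e^{V(t_{k+1})}},\qquad
  h_k=\frac{S_k\,e^{V(t_{k+1})}}{e^{V(t_k)}+e^{V(t_{k+1})}} .
\end{equation}
The dependence of $t_k$, $g_k$ and $h_k$ on $n$ is left out of the notation.

\begin{lemma}\label{law}
For each $n$, the $2n$ variables (\ref{gh}) are independent, with
$\beta g_k\sim\chi^2_{(k+a)\beta}$ and $\beta h_k\sim\chi^2_{k\beta}$.
\end{lemma}

From now on $M_n$ is the matrix (\ref{model}) with the entries (\ref{gh}). By forward
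substitution, $M_n^{-1}$ is lower triangular with
$[M_n^{-1}]_{ij}=g_i^{-1/2}\prod_{k=j}^{i-1}(h_k/g_k)^{1/2}$ for $j\le i$. Since
$h_k/g_k=e^{V(t_{k+1})-V(t_k)}$, the product telescopes:
\begin{equation}\label{inverse}
  [M_n^{-1}]_{ij}^2=\frac{e^{V(t_i)-V(t_j)}}{g_i}
  =\frac{e^{V(t_i)}+e^{V(t_{i+1})}}{S_i}\;e^{-V(t_j)},\qquad j\le i .
\end{equation}

To place this matrix in $L^2(\RR_+,dx)$, cut $[0,\log(n+1))$ into the cells
\[
  I_k=\Bigl[\log\frac{n+1}{k+1},\,\log\frac{n+1}{k}\Bigr),
  \qquad 1\le k\le n .
\]
They run from right to left, and $I_k$ has length $\ell_k=\log(1+1/k)$. Let $K_n$ be the
integral operator with kernel
\begin{equation}\label{Kn}
  K_n(x,y)=\frac{[M_n^{-1}]_{ij}}{\sqrt{n\,\ell_i\ell_j}}
  \qquad\text{for } (x,y)\in I_i\times I_j,
\end{equation}
and zero elsewhere. It acts as $(\sqrt n\,M_n)^{-1}$ on the span of the orthonormal
functions $\ell_k^{-1/2}\one_{I_k}$ and vanishes on the orthogonal complement. Writing
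$\sigma_0\ge\sigma_1\ge\cdots$ for singular values, we thus have
\begin{equation}\label{sing}
  \sigma_k(K_n)=(n\lambda_k)^{-1/2},\qquad 0\le k<n .
\end{equation}

The remaining probability is contained in the next statement, in which $n$ does not
appear.

\begin{lemma}\label{event}
With probability one, $V$ is continuous and
\begin{equation}\label{good}
  \lim_{x\to\infty}\frac{V(x)}{x}=a,\qquad
  \lim_{k\to\infty}\ell_kS_k=2,\qquad
  \sum_{k=1}^\infty|\theta_k-\ell_k|<\infty .
\end{equation}
\end{lemma}

The last two lemmas hold at every point of this event.

\begin{lemma}\label{HS}
The operator $K$ is Hilbert--Schmidt, and $\|K_n-K\|_{HS}\to0$.
\end{lemma}

\begin{lemma}\label{spec}
The operator $\GG$ is self-adjoint with discrete spectrum. Its eigenvalues are positive,
simple, increase to infinity, and are given by $\Lambda_k=\sigma_k(K)^{-2}$.
\end{lemma}

\begin{proof}[Proof of Theorems \ref{main} and \ref{coupling}]
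For a compact operator $A$, the singular value $\sigma_k(A)$ is the distance in operator
norm from $A$ to the operators of rank at most $k$ (\cite{GK}, Chapter II, \S2). Hence, on
the event of Lemma \ref{event},
\[
  \bigl|(n\lambda_k)^{-1/2}-\Lambda_k^{-1/2}\bigr|
  =|\sigma_k(K_n)-\sigma_k(K)|\le\|K_n-K\|_{HS}\to0
\]
for every $k$, by (\ref{sing}) and Lemmas \ref{HS} and \ref{spec}. By Lemma \ref{law}
each $M_n$ has the law (\ref{model}), so Theorem \ref{coupling} is proved. Almost sure
convergence implies joint convergence in law, and with Lemma \ref{spec} this gives
Theorem \ref{main}.
\end{proof}

\subsection*{Estimates}

\begin{proof}[Proof of Lemma \ref{HS}]
For $x\in I_i$ and $y\in I_j$, formulas (\ref{inverse}) and (\ref{Kn}) give
\begin{equation}\label{factor}
  K_n(x,y)^2=\frac{e^{V(t_i)}+e^{V(t_{i+1})}}{\ell_iS_i}\cdot
  \frac{e^{y}}{n\ell_j}\cdot e^{-y-V(t_j)}\;\one_{j\le i},
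\end{equation}
to be compared with $K(x,y)^2=e^{V(x)}e^{-y-V(y)}\one_{x<y}$. The endpoints of $I_i$ are
$\ell_{i+1}+\cdots+\ell_n$ and $\ell_i+\cdots+\ell_n$. Therefore
\begin{equation}\label{close}
  |t_i-x|,\ |t_{i+1}-x|\ \le\ \delta_i:=\ell_i+\sum_{k\ge i}|\theta_k-\ell_k|,
\end{equation}
and likewise $|t_j-y|\le\delta_j$. The numbers $\delta_i$ do not depend on $n$, and they
decrease to zero by (\ref{good}). Also, from $\frac{n+1}{j+1}\le e^y\le\frac{n+1}{j}$,
$\frac1{j+1}\le\ell_j\le\frac1j$ and $j\le n$,
\begin{equation}\label{middle}
  \frac{j}{j+1}\le\frac{e^y}{n\ell_j}\le\Bigl(\frac{j+1}{j}\Bigr)^2 .
\end{equation}

Fix $x\ne y$ and let $n\to\infty$. The indices $i,j$ of the cells containing $x,y$ tend
to infinity, as $i+1\ge(n+1)e^{-x}$ and similarly for $j$. The cells shrink, so
eventually $\one_{j\le i}=\one_{x<y}$. By (\ref{close}), (\ref{middle}), the limit
$\ell_iS_i\to2$ and the continuity of $V$, the right side of (\ref{factor}) tends to
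$K(x,y)^2$. All the kernels are nonnegative, so $K_n(x,y)\to K(x,y)$.

For the domination, fix $0<\varepsilon<\min(a+1,\frac12)$, and let $C$ denote finite
constants that may depend on the sample point but not on $n,x,y$. By continuity and
(\ref{good}), $|V(t)-at|\le\varepsilon t+C$ for all $t\ge0$. Hence
\[
  |V(t)-ax|\le\varepsilon x+C\qquad\text{whenever } t,x\ge0
  \text{ and } |t-x|\le\delta_1 .
\]
Moreover $\inf_i\ell_iS_i>0$, the middle factor in (\ref{factor}) is at most $4$, and
$j\le i$ forces $y>x-1$ because every cell is shorter than $1$. It follows that
\[
  K_n(x,y)^2+K(x,y)^2\le C\,e^{(a+\varepsilon)x}\,e^{-(a+1-\varepsilon)y}\,\one_{y>x-1}.
\]
The integral of the right side in $y$ is at most $Ce^{-(1-2\varepsilon)x}$, which is
integrable in $x$. So $K$ is Hilbert--Schmidt, and dominated convergence gives
$\iint|K_n-K|^2\,dx\,dy\to0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{event}]
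The claims about $V$ are the continuity and the law of large numbers for Brownian motion.
Next, $\chi^2_\nu$ has mean $\nu$ and fourth central moment $12\nu(\nu+4)$, so
\[
  E\Bigl(\frac{S_k}{2k+a}-1\Bigr)^4=O(k^{-2}).
\]
This is summable. Hence $S_k/(2k+a)\to1$ almost surely, and so $\ell_kS_k\to2$.

Finally, comparison with an integral gives
$\sum_{r\ge0}(u+r)^{-2}=u^{-1}+O(u^{-2})$ and $\sum_{r\ge0}(u+r)^{-4}=O(u^{-3})$ for large
$u$. Apply these to (\ref{theta}) with $u$ the smaller and the larger of $p_k,q_k$, both
of which are $\beta k/2+O(1)$. The result is
\[
  E\theta_k=\frac1k+O(k^{-2})=\ell_k+O(k^{-2}),\qquad
  \operatorname{Var}\theta_k=O(k^{-3}).
\]
Thus $E|\theta_k-\ell_k|=O(k^{-3/2})$, and the series in (\ref{good}) has finite mean.
\end{proof}

It remains to check that the matrices have the right law.

\begin{proof}[Proof of Lemma \ref{law}]
Let $D_k=V(t_k)-V(t_{k+1})$. Given the $\theta$'s, the $D_k$ are increments of $V$ over
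non-overlapping intervals of lengths $\theta_k$. So they are conditionally independent
Gaussians, with means $a\theta_k$ and variances $4\theta_k/\beta$. The $\theta_k$ being
independent, the $D_k$ are also independent unconditionally.

Fix $k$ and write $p=p_k$, $q=q_k$, so that $p-q=a\beta/2$. Recall that
$Ee^{-ze_{k,r}}=(1+z)^{-1}$ for $\operatorname{Re}z\ge0$. For real $\xi$ this yields
\begin{align*}
  Ee^{\ii\xi D_k}
  &=E\exp\Bigl\{-\frac{2}{\beta}\,\theta_k\bigl(\xi^2-\ii\xi(p-q)\bigr)\Bigr\}
   =\prod_{r=0}^\infty\Bigl(1+\frac{\xi^2-\ii\xi(p-q)}{(p+r)(q+r)}\Bigr)^{-1}\\
  &=\prod_{r=0}^\infty\frac{(p+r)(q+r)}{(p+\ii\xi+r)(q-\ii\xi+r)}
   =\frac{\Gamma(p+\ii\xi)\,\Gamma(q-\ii\xi)}{\Gamma(p)\,\Gamma(q)} .
\end{align*}
The last step is the Euler--Gauss formula
$\Gamma(z)=\lim_{N\to\infty}N!\,N^z/\prod_{r=0}^N(z+r)$, in which the powers of $N$
cancel.

Now let $Y\sim\chi^2_{2p}$ and $Z\sim\chi^2_{2q}$ be independent. Since
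$EY^{\ii\xi}=2^{\ii\xi}\Gamma(p+\ii\xi)/\Gamma(p)$, the display above is the
characteristic function of $\log(Y/Z)$. It is classical that $Y+Z\sim\chi^2_{2p+2q}$ is
independent of $Y/Z$, and here $2p+2q=(2k+a)\beta$. Consequently
\[
  \bigl(\beta g_k+\beta h_k,\ \log(g_k/h_k)\bigr)=(\beta S_k,\,D_k)
  \ \overset{\text{law}}{=}\ \bigl(Y+Z,\ \log(Y/Z)\bigr).
\]
Two positive numbers are determined by their sum and their ratio, so
$(\beta g_k,\beta h_k)$ has the law of $(Y,Z)$. The pairs $(S_k,D_k)$, $k\le n$, are
independent, and the lemma follows.
\end{proof}

\section{The limiting operator}

Since the cells $I_k$ already lie in the coordinate of $\GG$, no change of variables is
needed to identify the limit.

\begin{proof}[Proof of Lemma \ref{spec}]
By (\ref{good}) and $a>-1$ the measure $m$ is finite, so $L^2(m)\subset L^1(m)$. The map
$U\psi=\sqrt{m'}\,\psi$ is unitary from $L^2(m)$ onto $L^2(dx)$. From (\ref{K}),
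\begin{equation}\label{KU}
  (KU\psi)(x)=\sqrt{s'(x)}\int_x^\infty\psi\,dm,\qquad
  (U^{-1}K^Tf)(x)=\int_0^x\sqrt{s'(z)}\,f(z)\,dz .
\end{equation}
Composing the two and applying Fubini's theorem,
\begin{equation}\label{KK}
  (U^{-1}K^TKU\psi)(x)=\int_0^x\Bigl(\int_z^\infty\psi\,dm\Bigr)s(dz)
  =(\GG^{-1}\psi)(x).
\end{equation}
The operator $K$ is compact by Lemma \ref{HS}. It is also injective: if $KU\psi=0$, then
$\int_x^\infty\psi\,dm=0$ for all $x$ by (\ref{KU}), and so $\psi=0$. Thus $\GG^{-1}$ is
a compact, positive, injective operator on an infinite-dimensional space. By the spectral
theorem, its inverse $\GG$ is self-adjoint with discrete spectrum. The eigenvalues,
listed with multiplicity, are the positive numbers $\sigma_k(K)^{-2}\uparrow\infty$.

For simplicity of the spectrum, suppose $\psi=\Lambda\GG^{-1}\psi$ and put
$\phi(x)=\Lambda\int_x^\infty\psi\,dm$. Then $\psi(x)=\int_0^x\phi\,ds$ by (\ref{KK}).
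So $\psi$ and $\phi$ are continuous, hence continuously differentiable, and
\[
  \psi'=s'\phi,\qquad \phi'=-\Lambda m'\psi,\qquad \psi(0)=0 .
\]
This is a linear system of ordinary differential equations with continuous coefficients,
so its solution is determined by the single number $\phi(0)$. Every eigenspace is
therefore one-dimensional.
\end{proof}

\end{document}
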